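\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Equiangular lines via a spherical cap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balla proved that a family of equiangular lines in $\R^r$ with angle
$\arccos(\alpha)$ has at most $\max\bigl(\binom{1/\alpha^2-1}{2},2r\bigr)$
members, and gave a sharper statement for $\alpha\le 1/7$. We give a short,
self-contained proof of the sharper statement which works for all $0<\alpha<1$
at once. The main observation is that a large family is either a tight frame or
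meets a small spherical cap, after which a single test vector bounds the maximum
degree of the associated graph. This removes the bootstrapping from the original
proof, as well as its dependence on Neumann's theorem and on the separate
solutions for $\alpha=1/3$ and $\alpha=1/5$.
\end{abstract}

\section{Introduction}

A family of lines through the origin of $\R^r$ is \emph{equiangular} with angle
$\arccos(\alpha)$ if unit vectors $u,v$ on any two of its lines satisfy
$|\inprod{u}{v}|=\alpha$. We write $N_\alpha(r)$ for the largest size of such a
family. The study of this function goes back to Lemmens and Seidel \cite{LS73},
whose relative bound governs the range $r\le 1/\alpha^2-2$. Yu \cite{Y17} proved
that $N_\alpha(r)\le\binom{1/\alpha^2-1}{2}$ when $\alpha\le1/3$ and
$1/\alpha^2-2\le r\le 3/\alpha^2-16$, and Glazyrin and Yu \cite{GY18} described
the case of equality. For fixed $\alpha$ and large $r$, Bukh \cite{B16} showed
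that $N_\alpha(r)$ grows linearly, and Balla, Dr\"axler, Keevash, and Sudakov
\cite{BDKS18} obtained the bound $2r-2$. Following work of Jiang and Polyanskii
\cite{JP20}, the limit of $N_\alpha(r)/r$ was found by Jiang, Tidor, Yao, Zhang,
and Zhao \cite{JTYZZ21}.

Balla \cite{B21} connected the two ranges by proving that the larger of Yu's
bound and $2r$ is an upper bound for every $\alpha$ and $r$. The purpose of this
paper is to give a simpler proof of his theorem, which uses only basic linear
algebra.

\subsection{Structure of the paper}

Section~\ref{intro_real} states the theorem and compares our argument with
earlier ones, and Section~\ref{intro_notation} fixes notation. We locate the
spherical cap in Section~\ref{section_projection} and finish the proof in
Section~\ref{section_real}. Section~\ref{section_remarks} contains some further
comments.

\subsection{Real equiangular lines}\label{intro_real}

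The following is Theorem~1.2 of \cite{B21}, except that items 1 and 2 are stated
there only for $\alpha\le1/7$.

\begin{theorem}\label{thm_main}
Let $0<\alpha<1$ and $r\in\N$. Then
$N_\alpha(r)\le\max\bigl(\binom{1/\alpha^2-1}{2},2r\bigr)$. More precisely, with
$r_\alpha=\frac12\binom{1/\alpha^2-1}{2}+\frac{(1+\alpha)^2}{16\alpha^2}$, the
following hold.
\begin{enumerate}
\item If $r\le r_\alpha$, then $N_\alpha(r)\le\binom{1/\alpha^2-1}{2}$. Unless
$(\alpha,r)=(1/3,15)$, every family attaining this bound spans a subspace of
dimension $1/\alpha^2-2$.
\item If $r>r_\alpha$, then $N_\alpha(r)\le 2r-\frac{(1+\alpha)^2}{8\alpha^2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\alpha=1/3$ this gives $N_{1/3}(r)\le\max(28,2r-2)$, the sharp bound of
Lemmens and Seidel \cite{LS73}. The exception in item 1 is necessary. Indeed, if
$A$ is the adjacency matrix of a perfect matching on $28$ vertices and $J$ is the
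all ones matrix, then $(J+2I-2A)/3$ is a Gram matrix of rank $15$.
\end{remark}

Balla's proof starts from a projection inequality, which bounds the coordinates
of a top eigenvector of the Gram matrix from below. Substituting this into the
eigenvector equation shows that an associated graph has maximum degree
$O(1/\alpha^3)$. Three applications of an Alon--Boppana-type lemma lower the
degree to $1/(4\alpha^2)$, and a multiplicity argument and a rank estimate then
give the theorem. The numerical estimates in this bootstrapping assume
$\alpha\le1/7$. For the remaining angles, the proof quotes Neumann's theorem, the
result of \cite{LS73} for $\alpha=1/3$, and the solution of the Lemmens--Seidel
conjecture for $\alpha=1/5$ \cite{CKLY22,Y22}. Ge and Liu \cite{GL25} have since
reproved the last two results, again by combining the projection inequality with
the eigenvector equation, together with a case analysis specific to each angle.

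Our contribution is a different use of the projection inequality. We show that it
places all of the lines within a fixed angle of a single axis
(Lemma~\ref{lem_cap}). This gives a quadratic inequality for \emph{every}
nonnegative vector, and one substitution yields the degree bound
$(1-\alpha)/(3\alpha^2)$ for all $\alpha$ (Lemma~\ref{lem_degree}). No further
improvement of this bound is needed.

The other ideas are not new, although we prove everything that we use. The
projection inequality \eqref{eq_projection}, Lemma~\ref{lem_trace}, the choice of
signs, and the use of stars as test graphs all come from \cite{B21}.
Lemma~\ref{lem_large} is a version of the vertex deletion argument in
\cite[Lemma~3.13]{B21}, which draws on \cite{BB24,JTYZZ21}.
Lemma~\ref{lem_small} is a streamlined form of the trace estimate for the rank
used in \cite{BDKS18,B21}.

\subsection{Notation and definitions}\label{intro_notation}

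We write $\one$ for the all ones vector, $\one_S$ for the indicator vector of a
set $S$, $e_i$ for a standard basis vector, and $J=\one\one^\intercal$. The
Frobenius inner product is $\inprod{X}{Y}_F=\tr(X^\intercal Y)$, and
$\binom{x}{2}=x(x-1)/2$ for all real $x$. Given $0<\alpha<1$, put
\[
q=\frac1\alpha,\qquad \beta=\frac{q-1}{2},\qquad
h=\frac{q^2-1}{2}=2\beta(\beta+1),\qquad D=\binom{q^2-1}{2}=h(2h-1).
\]
Only families with at least $D$ lines are relevant to Theorem~\ref{thm_main}.
Throughout, we therefore fix a nonempty family of $n\ge D$ equiangular lines with
angle $\arccos(\alpha)$, and let $d$ be the dimension of their span. Setting
$T=n+2h$ and recalling that $2h+1=q^2$, we see that
\begin{equation}\label{eq_T}
T\ge q^2h,\quad\text{with equality if and only if } n=D.
\end{equation}
Choose vectors $v_1,\dots,v_n$ along the lines with $\|v_i\|^2=q$, so that
$\inprod{v_i}{v_j}=\pm1$ for $i\ne j$. Their Gram matrix $M$ is positive
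semidefinite of rank $d$, and we denote its largest eigenvalue by $\lambda$.

The matrix $\sum_j v_jv_j^\intercal$ has the same nonzero eigenvalues as $M$. Let
$w$ be a unit eigenvector of this matrix for $\lambda$, and put
$a_j=\inprod{v_j}{w}$. Negating $v_j$ does not change $v_jv_j^\intercal$, so we
may assume that $a_j\ge0$ for all $j$. By the choice of $w$,
\begin{equation}\label{eq_w}
\sum_j a_jv_j=\lambda w\qquad\text{and}\qquad\sum_j a_j^2=\lambda.
\end{equation}
Finally, let $G$ be the graph on $\{1,\dots,n\}$ in which $ij$ is an edge when
$\inprod{v_i}{v_j}=-1$. Let $A$ be its adjacency matrix and $\Delta$ its maximum
degree. Then
\begin{equation}\label{eq_M}
M=J+2B,\qquad\text{where } B=\beta I-A.
\end{equation}

\section{Projection and a spherical cap}\label{section_projection}

We first determine the possible range of $\lambda$ and deal with its lower
endpoint.

\begin{lemma}\label{lem_trace}
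We have $qh\le T/q\le\lambda\le T$. If $\lambda=qh$, then $n=D$ and $d=q^2-2$.
\end{lemma}

\begin{proof}
Since $\tr(M)=qn$ and $\tr(M^2)=nT$, we have $\lambda^2\le nT\le T^2$ and
$nT\le\lambda qn$. Together with \eqref{eq_T}, this gives the inequalities. If
$\lambda=qh$, then $T=q^2h$, so $n=D$ and $\tr(M^2)=\lambda\tr(M)$. Hence every
nonzero eigenvalue of $M$ equals $qh$, and $d=qn/(qh)=2h-1=q^2-2$.
\end{proof}

In all other cases, the vectors $v_i$ lie in a spherical cap around the direction
$w$, whose size depends only on $\alpha$.

\begin{lemma}\label{lem_cap}
If $\lambda>qh$, then $a_i^2\ge\frac{q}{q+1}$ for every $i$.
\end{lemma}

\begin{proof}
Fix $i$ and define $f\in\R^n$ by $f_j=a_j\inprod{v_i}{v_j}$. By \eqref{eq_w}, we
have $\inprod{\one}{f}=\lambda a_i$ and $\|f\|^2=\lambda+2ha_i^2$. The vector
$c=f-\frac{\lambda a_i}{T}\one$ therefore satisfies $(2hI+J)c=2hf$. Consider
\[
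X=wv_i^\intercal+v_iw^\intercal\qquad\text{and}\qquad
Y=\sum_j c_jv_jv_j^\intercal .
\]
The matrices $v_jv_j^\intercal$ have Gram matrix $2hI+J$ in the Frobenius inner
product, so $\|Y\|_F^2=2h\inprod{c}{f}$. Also $\inprod{X}{Y}_F=2\inprod{c}{f}$
and $\|X\|_F^2=2(q+a_i^2)$. Expanding $\|hX-Y\|_F^2\ge0$ now gives Balla's
inequality \cite[Theorem~2.1]{B21} in the form
\begin{equation}\label{eq_projection}
h(q+a_i^2)\ge\inprod{c}{f}=\lambda+2ha_i^2-\frac{\lambda^2a_i^2}{T}.
\end{equation}
Rearranging and using \eqref{eq_T}, we obtain
\[
T(\lambda-qh)\le a_i^2(\lambda^2-hT)\le a_i^2(\lambda^2-q^2h^2).
\]
We may cancel the positive factor $\lambda-qh$, and Lemma~\ref{lem_trace} then
yields
\[
a_i^2\ge\frac{T}{\lambda+qh}\ge\frac{T}{T+T/q}=\frac{q}{q+1}.\qedhere
\]
\end{proof}

\section{Equiangular lines in \texorpdfstring{$\R^r$}{R\^{}r}}\label{section_real}

The rest of the proof runs as follows. The cap gives $\Delta<q(q-1)/3$. If
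$\Delta>\beta^2$, then the nullity of $M$ is at most $\Delta^2$, which is small
compared to $n$. If $\Delta\le\beta^2$, then the nullity is bounded by computing
one Frobenius norm.

The first two steps use the same kind of test vector. When $\Delta\ge1$, fix a
vertex $i$ of degree $\Delta$ with neighborhood $S$, and for $s,t>0$ define
$x_{s,t}=se_i+\frac{t}{\Delta}\one_S$. Its coordinates sum to $s+t$. Since edges
inside $S$ can only decrease the quadratic form of $B$ on this vector,
\begin{equation}\label{eq_star}
x_{s,t}^\intercal Bx_{s,t}\le\beta\Bigl(s^2+\frac{t^2}{\Delta}\Bigr)-2st.
\end{equation}

\begin{lemma}\label{lem_degree}
If $\lambda>qh$, then $3\Delta<q(q-1)$.
\end{lemma}

\begin{proof}
We may assume that $\Delta\ge1$. For every $x\in\R^n$ with nonnegative
coordinates, Lemma~\ref{lem_cap} gives
\[
x^\intercal Mx=\Bigl\|\sum_j x_jv_j\Bigr\|^2\ge\Bigl(\sum_j x_ja_j\Bigr)^2
\ge\frac{q}{q+1}\inprod{\one}{x}^2.
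\]
By \eqref{eq_M}, this says that
$2x^\intercal Bx+\inprod{\one}{x}^2/(q+1)\ge0$. Take $x=x_{2,q}$. Using
\eqref{eq_star} and $(q+2)^2<(q+1)(q+4)$, we get
\[
0<(q-1)\Bigl(4+\frac{q^2}{\Delta}\Bigr)-8q+(q+4)
=\frac{q^2(q-1)}{\Delta}-3q.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_large}
If $\Delta>\beta^2$, then $n-d\le\Delta^2$.
\end{lemma}

\begin{proof}
Let $x=x_{1,\beta}$. Then $x^\intercal Bx\le\beta(\beta^2/\Delta-1)<0$ by
\eqref{eq_star}. Since $(Bx)_i=0$, the vector $Bx$ is supported on the set $W$ of
vertices at distance one or two from $i$, and
$|W|\le\Delta+\Delta(\Delta-1)=\Delta^2$.

Suppose that $n-d>\Delta^2$. Then some nonzero $z\in\ker M$ vanishes on $W$.
Define $y$ by $y_j=|z_j|$, so that $y^\intercal Bx=0$. As $A$ has nonnegative
entries, \eqref{eq_M} shows that
\[
y^\intercal By\le z^\intercal Bz=-\tfrac12\inprod{\one}{z}^2\le0.
\]
Because $\inprod{\one}{y}>0$, we can choose $\tau\in\R$ so that $u=x-\tau y$ is
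orthogonal to $\one$. But then
\[
0\le u^\intercal Mu=2u^\intercal Bu=2x^\intercal Bx+2\tau^2y^\intercal By<0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem_small}
If $\Delta\le\beta^2$, then $n\le2d-\frac{(q+1)^2}{8}$, and the inequality is
strict unless $q=3$.
\end{lemma}

\begin{proof}
Note that $n\ge\max(1,h(2h-1))\ge h$. By \eqref{eq_M}, we have
$\lambda\ge\one^\intercal M\one/n\ge n+2\beta-2\beta^2$, and so
$\lambda-4\beta\ge n-h\ge0$. The matrix $M-4\beta I$ has the eigenvalue
$\lambda-4\beta$, as well as the eigenvalue $-4\beta$ with multiplicity $n-d$.
Its diagonal entries are $1-2\beta$ and its other entries are $\pm1$. Therefore
\begin{equation}\label{eq_norm}
(n-h)^2+16\beta^2(n-d)\le\|M-4\beta I\|_F^2=n^2+4\beta(\beta-1)n.
\end{equation}
Since $h=2\beta(\beta+1)$, this simplifies to
$16\beta^2(n-d)\le8\beta^2n-h^2$, that is,
\[
n\le2d-\frac{(\beta+1)^2}{2}=2d-\frac{(q+1)^2}{8}.
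\]
If equality holds in \eqref{eq_norm}, then $\lambda=n-h+4\beta$ and the other
$d-1$ nonzero eigenvalues of $M$ equal $4\beta$. Taking the trace gives
$(2\beta+1)n=n-h+4\beta d$, or $n=2d-(\beta+1)$. Hence
$(\beta+1)^2/2=\beta+1$, so $\beta=1$ and $q=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We claim that our family of $n\ge D$ lines satisfies
\begin{equation}\label{eq_dichotomy}
\text{either}\quad n=D\ \text{ and }\ d=q^2-2,\qquad\text{or}\quad
n\le2d-\frac{(q+1)^2}{8},
\end{equation}
where the last inequality is strict unless $q=3$. By Lemmas~\ref{lem_trace}
and~\ref{lem_small}, we may assume that $\lambda>qh$ and $\Delta>\beta^2$. Then
$\Delta\ge1$, so Lemma~\ref{lem_degree} gives $q^2-q>3\Delta\ge3$, and in
particular $q>2$. It follows that $q^2-2$ exceeds both $3\Delta$ and $q+1$. As
$(q^2-2)^2<2D\le2n$, we obtain
\[
2\Delta^2+\frac{(q+1)^2}{8}<\frac{4n}{9}+\frac{n}{4}<n.
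\]
Lemma~\ref{lem_large} now gives
$n\le2d+2\Delta^2-n<2d-\frac{(q+1)^2}{8}$, which proves the claim.

Suppose that the lines lie in $\R^r$, so that $d\le r$. By \eqref{eq_dichotomy},
\[
N_\alpha(r)\le\max\Bigl(D,\ 2r-\frac{(q+1)^2}{8}\Bigr),
\]
and the second term is at most the first exactly when $r\le r_\alpha$. This gives
all of the stated bounds. Finally, if $r\le r_\alpha$ and $n=D$, then
$n\ge2r-\frac{(q+1)^2}{8}$. So the second alternative in \eqref{eq_dichotomy} can
hold only with equality and with $d=r=r_\alpha$, which forces $q=3$ and $r=15$.
In every other case $d=q^2-2$.
\end{proof}

\section{Concluding remarks}\label{section_remarks}

\begin{enumerate}
\item For $\alpha\le1/7$, the bootstrapped bound $\Delta<1/(4\alpha^2)$ of
\cite[Lemma~3.12]{B21} is stronger than Lemma~\ref{lem_degree}, but the gain is
not needed for Theorem~\ref{thm_main}. For $\alpha=1/5$, $1/(1+2\sqrt3)$, and
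$\sqrt5-2$, Lemma~\ref{lem_degree} gives $\Delta\le6$, $5$, and $4$,
respectively. The corresponding bounds obtained by Ge and Liu \cite{GL25,GL26}
are $14$, $8$, and $7$.

\item Balla \cite{B21} conjectured that the linear term in
Theorem~\ref{thm_main} can be lowered to the exact value for large $r$ found in
\cite{JTYZZ21}. Ge and Liu \cite{GL26} disproved this for infinitely many
$\alpha$, leaving open the case where $1/\alpha\ge7$ is an odd integer. Our proof
does not settle that case, and it would be interesting to know whether testing
Lemma~\ref{lem_cap} on subgraphs other than stars is of help there.
\end{enumerate}

\end{document}
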